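\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\LL}{{\rm L}}
\newcommand{\HH}{{\rm H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[The hybrid scheme for the Keller-Segel system]{An elementary convergence proof for the hybrid variational scheme of the Keller-Segel system in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

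\begin{abstract}
Blanchet, Carrillo, Kinderlehrer, Kowalczyk, Lauren\c{c}ot and Lisini proved that, for subcritical mass, a minimising scheme in the product of the Wasserstein space and $\LL^2$ converges to a global weak solution of the planar parabolic-parabolic Keller-Segel system, and that this solution satisfies the energy dissipation inequality. We give a short proof of both statements under the same hypotheses. It uses neither the flow interchange technique nor the Onofri, Moser-Trudinger or logarithmic Hardy-Littlewood-Sobolev inequalities. Young's inequality bounds the chemical potential by the entropy, and a single relocation of mass yields both the regularity of the minimisers and their Euler-Lagrange equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
In the chemotaxis model of Keller and Segel \cite{KS}, cells of density $\rho$ diffuse and move up the gradient of a chemical $\phi$ which they secrete. Once the total mass of the cells is normalised to one, the equations read
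\begin{equation}\label{ks}
\left\{
\begin{array}{l}
\partial_t\rho=\Delta\rho-\chi\,{\rm div}(\rho\nabla\phi),\vspace{.15cm}\\
\tau\,\partial_t\phi=\Delta\phi-\alpha\phi+\rho,\vspace{.15cm}\\
(\rho,\phi)(0)=(\rho_0,\phi_0),
\end{array}
\right.
\qquad (t,x)\in(0,\infty)\times\R^2 .
\end{equation}
Here $\chi,\tau,\alpha>0$, and $\chi$ is proportional to the original mass.

For $\tau=\alpha=0$, the value $\chi=8\pi$ separates global existence from blow-up \cite{BDP}. For $\tau>0$ and $\chi<8\pi$, global weak solutions were built by Calvez and Corrias \cite{CC}, and their uniqueness and smoothness were established by Carrapatoso and Mischler \cite{CM}. Blanchet, Carrillo, Kinderlehrer, Kowalczyk, Lauren\c{c}ot and Lisini \cite{BCKKLL} showed that, in the same range of $\chi$, solutions arise as limits of a variational time discretisation. The purpose of this note is to give a simpler proof of their result.

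\subsection{The formal gradient flow interpretation}
Let $\PP(\R^2)$ be the space of probability measures with finite second moment, endowed with the quadratic Wasserstein distance $d_W$. Let $\KK$ be the set of densities $\rho\in\PP(\R^2)$ with $\int\rho\log\rho<\infty$. Integrals and function spaces are over $\R^2$ unless otherwise indicated, and $\|\cdot\|_p$ is the $\LL^p$ norm. For $u=(\rho,\phi)$ and $\bar u=(\bar\rho,\bar\phi)$ in $X:=\KK\times\HH^1$, put
\begin{gather*}
\EE[u]:=\int\Big(\frac1\chi\rho\log\rho-\rho\phi+\frac12|\nabla\phi|^2+\frac\alpha2\phi^2\Big)\dd x,\\
d^2(u,\bar u):=\frac1\chi d_W^2(\rho,\bar\rho)+\tau\|\phi-\bar\phi\|_2^2 .
\end{gather*}
Formally, \eqref{ks} is the gradient flow of the free energy $\EE$ for the distance $d$, and $\EE$ decreases at the rate
\begin{equation}\label{D}
\DD[u]:=\frac1\chi\int|v|^2\rho\dd x+\frac1\tau\|\Delta\phi-\alpha\phi+\rho\|_2^2,
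\qquad\text{where }\ \nabla\rho-\chi\rho\nabla\phi=\rho v .
\end{equation}
To be precise, we define $\DD[u]$ by \eqref{D} if $\rho\in\LL^2$, $\phi\in\HH^2$ and the distribution $\nabla\rho-\chi\rho\nabla\phi$ has the form $\rho v$ with $v\in\LL^2(\rho;\R^2)$. Otherwise we set $\DD[u]:=+\infty$.

\subsection{Main results}
For $s>0$ let
\[
\FF_s[u;\bar u]:=\frac{d^2(u,\bar u)}{2s}+\EE[u].
\]
Given $u_0=(\rho_0,\phi_0)\in X$ and a time step $h>0$, the hybrid scheme of \cite{BCKKLL}, modelled on that of Jordan, Kinderlehrer and Otto \cite{JKO}, is
\begin{equation}\label{scheme}
u_h^0=u_0,\qquad u_h^n=(\rho_h^n,\phi_h^n)\in\mathop{\rm Argmin}_{u\in X}\ \FF_h[u;u_h^{n-1}],\quad n\ge1 .
\end{equation}
We write $u_h(t)=(\rho_h(t),\phi_h(t)):=u_h^n$ for $t\in((n-1)h,nh]$, $n\ge0$. The next two statements are Theorems 1.1 and 1.2 of \cite{BCKKLL}.

\begin{theorem}[Convergence of the scheme]\label{main1}
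Let $0<\chi<8\pi$, $\tau>0$, $\alpha>0$ and $u_0\in X$. The scheme \eqref{scheme} has a solution for every $h>0$. For any choice of these solutions, there are a sequence $h_j\downarrow0$ and a continuous curve $u=(\rho,\phi):[0,\infty)\to\PP(\R^2)\times\LL^2$ with $u(0)=u_0$ such that, for all $t\ge0$ and $1\le p<\infty$,
\[
\rho_{h_j}(t)\wto\rho(t)\ \text{in }\LL^1,\qquad
\phi_{h_j}(t)\wto\phi(t)\ \text{in }\LL^2,\qquad
\phi_{h_j}(t)\to\phi(t)\ \text{in }\LL^p_{\rm loc}.
\]
The limit has the following properties, for every $T>0$.
\begin{itemize}
\item[(i)] $\rho\in\CC^{1/2}([0,T];\PP(\R^2))$ and $\phi\in\CC^{1/2}([0,T];\LL^2)$.
\item[(ii)] $\displaystyle\sup_{t\in[0,T]}\Big\{\int\big(|x|^2+|\log\rho(t)|\big)\rho(t)\dd x+\|\phi(t)\|_{\HH^1}\Big\}<\infty$.
\item[(iii)] $\tau\partial_t\phi=\Delta\phi-\alpha\phi+\rho$ a.e.\ in $(0,\infty)\times\R^2$ and, for all $\xi\in\CC_0^\infty((0,\infty)\times\R^2)$,
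\[
\int_0^\infty\!\!\int\big[\rho\,\partial_t\xi-\nabla\xi\cdot(\nabla\rho-\chi\rho\nabla\phi)\big]\dd x\dd t=0 .
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Dissipation inequality]\label{main2}
For every $T>0$, the curve of Theorem~\ref{main1} also satisfies:
\begin{itemize}
\item[(i)] $\rho\in\LL^2(0,T;\LL^2)\cap\LL^1(0,T;W^{1,1})$, $\phi\in\LL^2(0,T;\HH^2)\cap\HH^1(0,T;\LL^2)$, and
\[
\int_0^T\!\!\int\Big|\frac{\nabla\rho}{\rho}\Big|^2\rho\dd x\dd t<\infty;
\]
\item[(ii)] the energy dissipation inequality
\[
\frac1\chi\int_0^T\!\!\int\Big|\frac{\nabla\rho}{\rho}-\chi\nabla\phi\Big|^2\rho\dd x\dd t
+\frac1\tau\int_0^T\|\Delta\phi-\alpha\phi+\rho\|_2^2\dd t+\EE[u(T)]\le\EE[u_0].
\]
\end{itemize}
Integrands containing $\nabla\rho/\rho$ are set to zero on $\{\rho=0\}$.
\end{theorem}

The first obstacle in the proof is the term $-\int\rho\phi$. In \cite{BCKKLL} it is handled by Onofri's inequality and a semicontinuity theorem for functionals of pairs of measures. A sharp inequality is not needed when $\chi<8\pi$. Young's inequality bounds $(\alpha-\Delta)^{-1}\rho$ in $\LL^\infty$ by the entropy (Lemma~\ref{lem:pot}). This one bound gives the coercivity of $\EE$, the strong compactness of the densities in $\HH^{-1}$, and the boundedness of $\phi$ at a minimiser. It is a dual form of the estimate of Brezis and Merle \cite{BM}. Estimating $\EE$ through $(\alpha-\Delta)^{-1}\rho$ is an idea of \cite{CC}, where it is combined with the logarithmic Hardy-Littlewood-Sobolev inequality.

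The second and main obstacle is that $\rho\nabla\phi$ need not be locally integrable for $u\in X$, so that one cannot differentiate $\EE$ along a smooth deformation of $\rho$. The remedy in \cite{BCKKLL} is the flow interchange technique of \cite{MMS}, which is also used for related systems in \cite{BL,HL}. It requires an evolution variational inequality for the heat flow, the continuity of $\EE$ along that flow, obtained from a Moser-Trudinger inequality, and a compactness argument as the flow time tends to zero. The Euler-Lagrange equation is derived afterwards. Instead, we move a little mass from an arbitrary set to an arbitrary disc. This variation involves no derivative of $\phi$. It shows that $\log\rho-\chi\phi+|x|^2/2h$ is convex, and both $\rho\in\LL^\infty$ and the Euler-Lagrange equation follow (Proposition~\ref{prop:EL}). Optimality conditions of this kind come from Santambrogio \cite[Chapters 7 and 8]{Sbook}, \cite{Smom}, and were used for the parabolic-elliptic system in \cite{CS}. Our derivation works directly in the whole plane and does not use Kantorovich duality.

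Flow interchange also supplies the estimates of \cite{BCKKLL} that are uniform in $h$. We read them off from the dissipation (Lemma~\ref{lem:D}). This is a static version of the Fisher information bound for solutions in \cite[Section 2.2]{CM} and \cite{EM}, with a truncation in the spirit of \cite{BHN}. Finally, the sharp constant in Theorem~\ref{main2}(ii) rests, as in \cite{BCKKLL}, on De Giorgi's idea of varying the time step \cite[Sections 3.1 and 3.2]{AGS}. One intermediate minimiser per step suffices, and we give the short argument in full (Proposition~\ref{prop:DG}). No result of \cite{BCKKLL} is used.

\section{Preliminaries}

From now on $0<\chi<8\pi$, $\tau>0$ and $\alpha>0$ are fixed, and constants may depend on them.

\subsection{Wasserstein distance and transport map}
Recall that $d_W^2(\mu,\nu)$ is the least value of $\int|x-y|^2\dd\gamma$ among the measures $\gamma$ with marginals $\mu$ and $\nu$. We use two facts about this distance \cite[Proposition 7.1.3 and Theorem 6.2.4]{AGS}. It is jointly lower semicontinuous under narrow convergence. Moreover, for $\rho,\bar\rho\in\KK$ there is a Borel map $\TT$, the optimal map, such that $\TT_\#\rho=\bar\rho$ and $d_W^2(\rho,\bar\rho)=\int|\TT-\id|^2\rho$.

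We also use Young's inequality and the Sobolev inequality in the forms
\begin{equation}\label{YS}
ab\le a\log a+\ee^b\quad(a\ge0,\ b\in\R),\qquad\quad \|f\|_2\le\|\nabla f\|_1\quad(f\in W^{1,1}).
\end{equation}
The first, with $b=-|x|$, gives
\begin{equation}\label{neg}
\rho\log\rho+|x|\rho+\ee^{-|x|}\ge\rho\log_+\rho\ge0,
\end{equation}
where $\log_+:=\max\{\log,0\}$. The second, applied to $f^2$, gives $\|f\|_4^2\le2\|f\|_2\|\nabla f\|_2$ for $f\in\HH^1$.

\subsection{Lower bound and semicontinuity of $\EE$}
We equip $\HH^1$ with the norm $\|\phi\|_{\HH^1}^2:=\|\nabla\phi\|_2^2+\alpha\|\phi\|_2^2$, and $\HH^{-1}$ with the dual norm. We put $S[\rho]:=\int\rho\log_+\rho$, which is finite on $\KK$ by \eqref{neg}. The kernel $G\in\LL^1\cap\LL^2$ of $(\alpha-\Delta)^{-1}$ satisfies
\begin{equation}\label{G}
0<G(z)=\int_0^\infty\ee^{-\alpha t-|z|^2/4t}\,\frac{\dd t}{4\pi t}\le\frac1{2\pi}\log_+\frac1{|z|}+C .
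\end{equation}
Indeed, $G$ is radially decreasing, and for $|z|\le1$ one splits the integral at $t=|z|^2$ and $t=1$.

\begin{lemma}[The entropy bounds the potential]\label{lem:pot}
Let $0<\theta<4\pi$. There is $C_\theta$ such that, for all $\rho\in\KK$,
\begin{equation}\label{pot}
\|G*\rho\|_\infty\le\frac{S[\rho]}\theta+C_\theta .
\end{equation}
Furthermore, if $0\le f\le\rho$ and $\psi\in\HH^1$, then
\begin{equation}\label{dual}
\int f|\psi|\le\big(\|f\|_1\|G*\rho\|_\infty\big)^{1/2}\|\psi\|_{\HH^1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{G} and Young's inequality,
\[
\theta\,(G*\rho)(x)\le\theta C+\int_{|x-y|<1}\rho(y)\log\big(|x-y|^{-\theta/2\pi}\big)\dd y
\le\theta C+S[\rho]+\int_{|z|<1}|z|^{-\theta/2\pi}\dd z,
\]
and the last integral is finite because $\theta<4\pi$. By monotone convergence, it suffices to prove \eqref{dual} for bounded $f$. Then $w:=G*f\in\HH^2$ solves $\alpha w-\Delta w=f$. Hence $\int f|\psi|\le\|w\|_{\HH^1}\|\psi\|_{\HH^1}$ and $\|w\|_{\HH^1}^2=\int fw\le\|f\|_1\|G*\rho\|_\infty$.
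\end{proof}

In particular, $\KK\subset\HH^{-1}$ and $\EE$ is finite on $X$.

\begin{lemma}[Lower bound on $\EE$]\label{lem:low}
There are $c,C>0$ such that, for all $u=(\rho,\phi)\in X$,
\[
\EE[u]\ge c\big(S[\rho]+\|\phi\|_{\HH^1}^2\big)-\frac1\chi\int|x|\rho\dd x-C .
\]
\end{lemma}

\begin{proof}
Since $\chi<8\pi$, we can choose $0<\theta<4\pi$ and $0<\kappa<1$ with $2\kappa\theta>\chi$. Lemma~\ref{lem:pot} with $f=\rho$ gives
\[
\int\rho\phi\le\frac1{2\kappa}\Big(\frac{S[\rho]}\theta+C_\theta\Big)+\frac\kappa2\|\phi\|_{\HH^1}^2 .
\]
In view of \eqref{neg}, the claim holds with $c=\min\{\frac1\chi-\frac1{2\kappa\theta},\frac{1-\kappa}2\}$.
\end{proof}

We write $u_k\wto u$ if $\rho_k\wto\rho$ weakly in $\LL^1$ and $\phi_k\wto\phi$ weakly in $\HH^1$. The distance $d$ is jointly lower semicontinuous for this convergence. For $M>0$ let
\[
X_M:=\Big\{u\in X:\ S[\rho]+\int|x|^2\rho\dd x+\|\phi\|_{\HH^1}^2\le M\Big\}.
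\]

\begin{lemma}[Compactness]\label{lem:comp}
Every sequence in $X_M$ has a subsequence converging weakly to an element of $X_M$. If $u_k\wto u$ in $X_M$, then $\rho_k\to\rho$ strongly in $\HH^{-1}$ and $\EE[u]\le\liminf\EE[u_k]$.
\end{lemma}

\begin{proof}
For $u\in X_M$ and $K>1$ we have
\begin{equation}\label{tails}
\int_{\{\rho>K\}}\rho\le\frac M{\log K},\qquad\int_{\{|x|>K\}}\rho\le\frac M{K^2}.
\end{equation}
The first assertion follows from the Dunford-Pettis theorem, because integrals of non-negative, continuous, convex integrands are weakly lower semicontinuous.

Let $\rho^K:=\rho\,{\bf 1}_{\{\rho\le K,\ |x|\le K\}}$. For fixed $K$, these functions are bounded in $\LL^2$ and supported in a fixed disc, so they form a relatively compact subset of $\HH^{-1}$ by Rellich's theorem. By Lemma~\ref{lem:pot} and \eqref{tails}, $\|\rho-\rho^K\|_{\HH^{-1}}\to0$ as $K\to\infty$, uniformly on $X_M$. The densities occurring in $X_M$ therefore form a relatively compact subset of $\HH^{-1}$.

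Consequently, if $u_k\wto u$ in $X_M$, then $\rho_k\to\rho$ in $\HH^{-1}$ and $\int\rho_k\phi_k\to\int\rho\phi$. The bound on second moments gives $\int|x|\rho_k\to\int|x|\rho$. Since the left-hand side of \eqref{neg} is non-negative and convex in $\rho$, we get $\int\rho\log\rho\le\liminf\int\rho_k\log\rho_k$. The remaining term of $\EE$ is $\frac12\|\phi\|_{\HH^1}^2$, which is weakly lower semicontinuous.
\end{proof}

\subsection{The dissipation functional}
Let $I[\rho]:=\int|\nabla\rho/\rho|^2\rho$ be the Fisher information.

\begin{lemma}[The dissipation controls the regularity]\label{lem:D}
If $u\in X_M$ and $\DD[u]<\infty$, then $\rho\in W^{1,1}$ and
\begin{equation}\label{reg}
\|\nabla\rho\|_1^2+I[\rho]+\|\rho\|_2^2+\|\phi\|_{\HH^2}^2\le C(M)\big(1+\DD[u]\big).
\end{equation}
Moreover, if $u_k\wto u$ in $X_M$, then $\DD[u]\le\liminf\DD[u_k]$.
\end{lemma}

\begin{proof}
With constants depending on $M$, we have
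\begin{gather*}
\|\phi\|_{\HH^2}\le C\|\alpha\phi-\Delta\phi\|_2\le C\big(\DD[u]^{1/2}+\|\rho\|_2\big),\\
\int|\nabla\phi|^2\rho\le\|\rho\|_2\|\nabla\phi\|_4^2\le C\|\rho\|_2\|\phi\|_{\HH^2}.
\end{gather*}
Since $\nabla\rho=\rho(v+\chi\nabla\phi)$, it follows that $\rho\in W^{1,1}$ and
\[
\|\nabla\rho\|_1^2\le I[\rho]\le C_1\big(\DD[u]+\|\rho\|_2^2\big),\qquad C_1=C_1(M)>0.
\]
The Sobolev inequality for $(\rho-K)_+$ and \eqref{tails} give
\[
\|\rho\|_2\le\|\min\{\rho,K\}\|_2+\int_{\{\rho>K\}}|\nabla\rho|\le\sqrt K+\Big(\frac{M\,I[\rho]}{\log K}\Big)^{1/2}.
\]
Choosing $\log K=4MC_1$, we find $\|\rho\|_2^2\le2K+\frac12(\DD[u]+\|\rho\|_2^2)$. As $\|\rho\|_2$ is finite, this proves \eqref{reg}.

For the last assertion, let $v_k$ be the field associated with $u_k$ in \eqref{D}. We may assume that $\DD[u_k]$ has a finite limit and that $\|v_k\|_{\LL^2(\rho_k)}\to\ell$. By \eqref{reg}, $\rho_k\wto\rho$ in $\LL^2$ and $\phi_k\wto\phi$ in $\HH^2$, so the second term of $\DD$ is lower semicontinuous. Let $\zeta\in\CC_0^\infty(\R^2;\R^2)$. Since $\rho_k\to\rho$ in $\HH^{-1}$ and $\zeta\cdot\nabla\phi_k\wto\zeta\cdot\nabla\phi$ in $\HH^1$,
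\[
\big|\langle\nabla\rho-\chi\rho\nabla\phi,\zeta\rangle\big|=\lim_{k\to\infty}\Big|\int\zeta\cdot v_k\,\rho_k\Big|\le\ell\,\|\zeta\|_{\LL^2(\rho)} .
\]
By the Riesz representation theorem, $\nabla\rho-\chi\rho\nabla\phi=\rho v$ with $\|v\|_{\LL^2(\rho)}\le\ell$.
\end{proof}

\section{One Step Variational Problem}

Throughout this section $\bar u=(\bar\rho,\bar\phi)\in X$ is fixed.

\subsection{Existence of minimisers}
\begin{proposition}[Existence of minimisers]\label{prop:ex}
Let $s>0$. Each sublevel set of $\FF_s[\,\cdot\,;\bar u]$ is contained in some $X_M$, and $\FF_s[\,\cdot\,;\bar u]$ attains its minimum on $X$.
\end{proposition}

\begin{proof}
Let $m:=(\int|x|^2\rho)^{1/2}=d_W(\rho,\delta_0)$ and $\bar m:=d_W(\bar\rho,\delta_0)$. By the triangle inequality and Lemma~\ref{lem:low},
\[
\FF_s[u;\bar u]\ge c\big(S[\rho]+\|\phi\|_{\HH^1}^2\big)+\frac{(m-\bar m)^2}{2\chi s}-\frac m\chi-C .
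\]
This proves the first claim. The second follows by applying Lemma~\ref{lem:comp} to a minimising sequence.
\end{proof}

\subsection{Regularity and the Euler-Lagrange equation}
\begin{proposition}[Euler-Lagrange equation]\label{prop:EL}
Let $u=(\rho,\phi)$ minimise $\FF_s[\,\cdot\,;\bar u]$, and let $\TT$ be the optimal map from $\rho$ to $\bar\rho$. Then $\rho\in\LL^\infty\cap\HH^1_{\rm loc}$, $\phi\in\HH^2$, and
\begin{equation}\label{EL}
\nabla\rho-\chi\rho\nabla\phi=\rho\,\frac{\TT-\id}s,\qquad\quad
\Delta\phi-\alpha\phi+\rho=\tau\,\frac{\phi-\bar\phi}s .
\end{equation}
In particular,
\begin{equation}\label{Dd}
\DD[u]=\frac{d^2(u,\bar u)}{s^2}.
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1 -} {\it Variation of $\phi$.} The functional is quadratic in $\phi$, and its first variation gives the second equation of \eqref{EL} in the sense of distributions. Thus $\phi=G*\rho-\frac\tau s\,G*(\phi-\bar\phi)$. By \eqref{pot} and $G\in\LL^2$, the function $\phi$ is bounded.

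\smallskip
\noindent{\bf Step 2 -} {\it Variation of $\rho$.} Set $F:=\log\rho-\chi\phi$, with values in $[-\infty,\infty)$. Set also $v:=(\TT-\id)/s$ and
\[
\omega(x,y):=\frac{|y-\TT(x)|^2-|x-\TT(x)|^2}{2s}=\frac{|y-x|^2}{2s}-v(x)\cdot(y-x).
\]
Let $A$ be a Borel set with $a:=\int_A\rho>0$, and let $B$ be a disc. For $0<\eps<a$, we move a mass $\eps$ from $A$ to $B$:
\[
\rho_\eps:=\rho-\eps p+\eps q,\qquad p:=\frac{\rho\,{\bf 1}_A}a,\qquad q:=\frac{{\bf 1}_B}{|B|}.
\]
Then $(1-\eps/a)\rho\le\rho_\eps\le\rho+\eps q$, so that $\rho_\eps\in\KK$. The measure $(\id,\TT)_\#(\rho-\eps p)+\eps\,q\otimes\TT_\#p$ has marginals $\rho_\eps$ and $\bar\rho$. Hence
\[
\frac{d_W^2(\rho_\eps,\bar\rho)-d_W^2(\rho,\bar\rho)}{2s\eps}\le\Omega:=\iint\omega(x,y)\,p(x)q(y)\dd x\dd y,
\]
where the double integral converges absolutely. By the convexity of $r\log r$, the equality $\int p=\int q$ and the two bounds on $\rho_\eps$,
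\begin{align*}
\frac1\eps\int(\rho_\eps\log\rho_\eps-\rho\log\rho)&\le\int(q-p)\log\rho_\eps\\
&\le\int q\log(\rho+\eps q)-\int p\log\rho-\log\Big(1-\frac\eps a\Big).
\end{align*}
Insert these estimates in the inequality $\chi\FF_s[u;\bar u]\le\chi\FF_s[(\rho_\eps,\phi);\bar u]$ and let $\eps\downarrow0$. Monotone convergence yields
\[
\int pF\le\int qF+\Omega .
\]
The left-hand side is finite and $F\le\rho+\chi\|\phi\|_\infty$, so $F$ is integrable on $B$. Therefore $F\in\LL^1_{\rm loc}$ and $\rho>0$ a.e. Since $A$ is arbitrary, we obtain
\begin{equation}\label{key}
F(x)\le\frac1{|B|}\int_B\big[F(y)+\omega(x,y)\big]\dd y
\end{equation}
for all $x$ outside a Lebesgue null set $Z$. The right-hand side is continuous in the centre and the radius of $B$. Using rational centres and radii, we can thus take the same $Z$ for all discs. We enlarge $Z$ so that every point outside $Z$ is a Lebesgue point of $F$.

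\smallskip
\noindent{\bf Step 3 -} {\it Two choices of the disc.} First let $B$ be the unit disc centred at $x$. The linear part of $\omega$ has mean zero on $B$, and $\log\rho\le\rho$, so \eqref{key} gives
\[
\log\rho(x)\le\frac1\pi+2\chi\|\phi\|_\infty+\frac1{4s}.
\]
Hence $\rho\in\LL^1\cap\LL^\infty\subset\LL^2$, and the equation of Step 1 gives $\phi\in\HH^2$.

Next let $B$ shrink to its centre $y\notin Z$. Then \eqref{key} becomes $F(x)\le F(y)+\omega(x,y)$. In terms of $\Psi(x):=sF(x)+|x|^2/2$, this reads
\[
\Psi(y)\ge\Psi(x)+\TT(x)\cdot(y-x),\qquad x,y\notin Z .
\]
The supremum of the right-hand side over $x\notin Z$ is a convex function of $y\in\R^2$, equal to $\Psi$ outside $Z$. Being finite on a dense set, it is finite everywhere and locally Lipschitz. It has $\TT(x)$ as a subgradient at each $x\notin Z$. Thus $F$ agrees a.e.\ with a locally Lipschitz function, and $\nabla F=v$ a.e.

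Since $F+\chi\phi\in\HH^1_{\rm loc}\cap\LL^\infty_{\rm loc}$, the chain rule applies to $\rho=\ee^{F+\chi\phi}$ and gives the first equation of \eqref{EL}. Finally, \eqref{Dd} follows from \eqref{EL} and $s^2\int|v|^2\rho=d_W^2(\rho,\bar\rho)$.
\end{proof}

\subsection{Dissipation in one step}
\begin{proposition}[Discrete dissipation inequality]\label{prop:DG}
Let $u$ minimise $\FF_h[\,\cdot\,;\bar u]$. There is $\tilde u\in X$ such that
\[
\FF_h[\tilde u;\bar u]\le\EE[\bar u]\qquad\text{and}\qquad\EE[u]+\frac h2\big(\DD[u]+\DD[\tilde u]\big)\le\EE[\bar u].
\]
\end{proposition}

\begin{proof}
The function $f(s):=\min_X\FF_s[\,\cdot\,;\bar u]$ is non-increasing and at most $\EE[\bar u]$. It is therefore differentiable a.e., with $\int_0^h(-f')\le\EE[\bar u]-f(h)$. Pick a point of differentiability $r\in(0,h)$ such that
\[
f(h)-hf'(r)\le\EE[\bar u],
\]
and let $\tilde u$ minimise $\FF_r[\,\cdot\,;\bar u]$. Then $\FF_h[\tilde u;\bar u]\le f(r)\le\EE[\bar u]$. The smooth function $s\mapsto\FF_s[\tilde u;\bar u]$ lies above $f$ and touches it at $s=r$. By \eqref{Dd},
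\[
-f'(r)=\frac{d^2(\tilde u,\bar u)}{2r^2}=\frac12\DD[\tilde u]\qquad\text{and}\qquad f(h)=\EE[u]+\frac h2\DD[u].\qedhere
\]
\end{proof}

\section{Convergence}

By Proposition~\ref{prop:ex}, the scheme \eqref{scheme} has a solution for every $h>0$. Fix one for each $h\in(0,1)$. For $n\ge1$, let $\tilde u_h^n$ be the point given by Proposition~\ref{prop:DG} for $\bar u=u_h^{n-1}$ and $u=u_h^n$. Set $\tilde u_h(t):=\tilde u_h^n$ on $((n-1)h,nh]$ and $\tilde u_h(0):=u_0$. Summing over $1\le n\le\lceil T/h\rceil$ and using $\DD\ge0$, we get
\begin{equation}\label{dEDI}
\EE[u_h(T)]+\frac12\int_0^T\big(\DD[u_h]+\DD[\tilde u_h]\big)\dd t\le\EE[u_0],\qquad T>0 .
\end{equation}

\subsection{Estimates on the interpolants}
\begin{lemma}[Uniform estimates]\label{lem:unif}
For each $T>0$ there are $M$ and $C$, independent of $h\in(0,1)$, such that for all $t,t'\in[0,T]$ we have $u_h(t),\tilde u_h(t)\in X_M$ and
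\begin{gather}
d(u_h(t),u_h(t'))\le C\sqrt{|t-t'|+h},\qquad d(\tilde u_h(t),u_h(t))\le C\sqrt h,\label{equi}\\
\int_0^T\big(\DD[u_h]+\|\phi_h\|_{\HH^2}^2\big)\dd t\le C.\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
Let $1\le n\le\lceil T/h\rceil$ and $w\in\{u_h^n,\tilde u_h^n\}$. Adding $\FF_h[w;u_h^{n-1}]\le\EE[u_h^{n-1}]$ to the inequalities $\FF_h[u_h^k;u_h^{k-1}]\le\EE[u_h^{k-1}]$ for $1\le k<n$, we obtain
\[
\EE[w]+\frac\Sigma{2h}\le\EE[u_0],\qquad\Sigma:=d^2(w,u_h^{n-1})+\sum_{k=1}^{n-1}d^2(u_h^k,u_h^{k-1}).
\]
The triangle and Cauchy-Schwarz inequalities give $d^2(w,u_0)\le n\Sigma$. As $nh\le T+1$, it follows that $\FF_{T+1}[w;u_0]\le\EE[u_0]$, an inequality which also holds for $w=u_0$. By Proposition~\ref{prop:ex}, $w\in X_M$ with $M$ independent of $h$ and $n$.

Since $\EE$ is bounded from below on $X_M$, we deduce that $\Sigma\le Ch$. This gives \eqref{equi}, again by the triangle and Cauchy-Schwarz inequalities. The bound \eqref{H2} follows from \eqref{dEDI} and \eqref{reg}.
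\end{proof}

\subsection{Proof of Theorems~\ref{main1} and~\ref{main2}}
Let $T>0$ be arbitrary, with $M$ and $C$ as in Lemma~\ref{lem:unif}.

\smallskip
\noindent$\bullet$ Convergence of the interpolants. By Lemma~\ref{lem:comp} and a diagonal argument, there is a sequence $h_j\downarrow0$, independent of $T$, such that $u_{h_j}(r)\wto u(r)$ for every rational $r\ge0$. Let $t\in[0,T]$, and let $w$ be a weak limit of a subsequence of $u_{h_j}(t)$ or of $\tilde u_{h_j}(t)$. By \eqref{equi} and the semicontinuity of $d$, we have $d(w,u(r))\le C\sqrt{|t-r|}$ for all rational $r\in[0,T]$. This determines $w$, which we call $u(t)$. By compactness,
\begin{equation}\label{conv}
u_{h_j}(t)\wto u(t)\quad\text{and}\quad\tilde u_{h_j}(t)\wto u(t)\quad\text{in }X_M,\qquad t\in[0,T].
\end{equation}
Clearly $u(0)=u_0$, and Rellich's theorem gives $\phi_{h_j}(t)\to\phi(t)$ in $\LL^p_{\rm loc}$ for $p<\infty$. Passing to the limit in \eqref{equi} proves Theorem~\ref{main1}(i). Part (ii) follows from $u(t)\in X_M$ and \eqref{neg}. Being $d$-continuous with values in $X_M$, the curve $u$ is weakly continuous. In particular it is measurable, and so is the lower semicontinuous function $t\mapsto\DD[u(t)]$.

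\smallskip
\noindent$\bullet$ Energy inequality and regularity. By \eqref{conv}, Lemma~\ref{lem:D}, Fatou's lemma, \eqref{dEDI} and Lemma~\ref{lem:comp},
\[
\int_0^T\DD[u]\dd t\le\liminf_{j\to\infty}\frac12\int_0^T\big(\DD[u_{h_j}]+\DD[\tilde u_{h_j}]\big)\dd t\le\EE[u_0]-\EE[u(T)].
\]
This is Theorem~\ref{main2}(ii). Integrating \eqref{reg} along $u$ gives all of Theorem~\ref{main2}(i) except $\phi\in\HH^1(0,T;\LL^2)$, which is obtained below.

\smallskip
\noindent$\bullet$ Identification of the limit. Let $\xi\in\CC_0^\infty((0,T)\times\R^2)$, and let $h$ be so small that $\xi(t)=0$ for $t\notin(h,T-h)$. For $t\in(h,T)$, let $\TT$ be the optimal map from $\rho_h(t)$ to $\rho_h(t-h)$, so that $\int\xi(t)\rho_h(t-h)=\int(\xi(t)\circ\TT)\rho_h(t)$. Taylor's formula, \eqref{EL} and \eqref{Dd} give
\begin{multline*}
\Big|\int\Big[\xi(t)\,\frac{\rho_h(t)-\rho_h(t-h)}h+\nabla\xi(t)\cdot(\nabla\rho_h-\chi\rho_h\nabla\phi_h)(t)\Big]\dd x\Big|\\
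\le\frac{\|D^2\xi\|_\infty}{2h}\,d_W^2(\rho_h(t),\rho_h(t-h))\le\frac{\chi h}2\,\|D^2\xi\|_\infty\,\DD[u_h(t)].
\end{multline*}
We integrate in time and use \eqref{H2}, and we test the second equation of \eqref{EL} with $\xi$. Writing $\partial_t^h\xi:=(\xi(\cdot+h)-\xi)/h$, we arrive at
\begin{gather*}
\int_0^T\!\!\int\rho_h\big(\partial_t^h\xi+\Delta\xi+\chi\nabla\phi_h\cdot\nabla\xi\big)\dd x\dd t=O(h),\\
\int_0^T\!\!\int\big[\tau\phi_h\,\partial_t^h\xi+(\Delta\phi_h-\alpha\phi_h+\rho_h)\,\xi\big]\dd x\dd t=0 .
\end{gather*}
By \eqref{conv}, Lemma~\ref{lem:comp} and dominated convergence, $\rho_{h_j}\to\rho$ strongly in $\LL^2(0,T;\HH^{-1})$. By \eqref{conv} and \eqref{H2}, $\phi_{h_j}\wto\phi$ weakly in $\LL^2(0,T;\HH^2)$, and hence $\nabla\phi_{h_j}\cdot\nabla\xi\wto\nabla\phi\cdot\nabla\xi$ weakly in $\LL^2(0,T;\HH^1)$. We may therefore pass to the limit in both identities.

Since $\rho\in\LL^1(0,T;W^{1,1})$, the first limit is the weak formulation in Theorem~\ref{main1}(iii). The second states that $\tau\partial_t\phi=\Delta\phi-\alpha\phi+\rho$ in the sense of distributions. The right-hand side belongs to $\LL^2(0,T;\LL^2)$, so $\phi\in\HH^1(0,T;\LL^2)$ and the equation holds a.e. Both theorems are proved.\qed

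\end{document}
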